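\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\def\hgt{\operatorname{height}}
\def\nio{\operatorname{nio}}

\begin{document}

\title[Catenarity of polycyclic-by-finite group algebras]
{A short proof that polycyclic-by-finite group algebras are catenary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Letzter and Lorenz that the
group algebra of a polycyclic-by-finite group over a field is
catenary. An elementary lemma of Artin--Rees type replaces the second
layer theory and the Krull dimension arguments of the original proof,
and the reduction to orbitally sound groups is made in one step.
\end{abstract}

\maketitle

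%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

The prime ideals of the group algebra $kG$ of a polycyclic-by-finite
group $G$ were classified around 1980. Roseblade \cite{R} treated the
orbitally sound groups, one of which has finite index in any given
$G$, and Lorenz and Passman \cite{LP} described the primes in general
as induced ideals. Inclusions between primes proved harder to control.
Catenarity was established for orbitally sound groups and for their
extensions by finite nilpotent groups (\cite[Corrigenda]{R},
\cite{L}), but arbitrary finite extensions were handled only much
later, by Letzter and Lorenz \cite{LL}. Woods \cite{W} has since
adapted their argument to Iwasawa algebras. The purpose of this note
is to give a simpler proof of their

\begin{thm}
If $G$ is a polycyclic-by-finite group and $k$ is a field, then $kG$
is catenary. More precisely, every saturated chain of primes of $kG$
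from $P$ to $P'$ has length $\hgt P'-\hgt P$.
\end{thm}

From \cite{LL} we keep the plan of moving a pair of adjacent primes to
a subgroup of finite index by means of induced ideals. This requires a
lying over theorem and a going down theorem for such ideals, and most
of \cite{LL} is spent on them. The first is proved there with
Jategaonkar's second layer theory, the second with Gabriel--Rentschler
Krull dimension and homogeneity. Here each follows in a few lines from
one lemma (\ref{ar}), whose proof amounts to choosing a maximal
complement to a sub-bimodule. That device comes from the theory of
finite normalizing extensions; see Heinicke and Robson \cite{HR1},
\cite{HR2}. We also choose the subgroup so that Roseblade's theorem
applies directly to one of its quotients. This removes the reduction to
faithful primes, the plinth length formula on which that reduction
rests, and the induction on an index.

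Besides standard facts on heights, we quote Roseblade's results on
orbitally sound groups (\ref{rose}) and the Lorenz--Passman description
of primes (\ref{vertex}). The original proof depends on both as well.
No result of \cite{LL} is assumed.

\begin{notat}
The field $k$ is arbitrary, and all groups are polycyclic-by-finite.
Their subgroups are therefore finitely generated, and their group
algebras are noetherian. Ideals are two-sided, the symbol $\subset$
allows equality, and $a^g=g^{-1}ag$.
\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

\subsection{Catenarity} \label{cat}
Two primes $P\subsetneq P'$ are \textit{adjacent} if no prime lies
strictly between them, and a chain of primes is \textit{saturated} if
its consecutive members are adjacent. A ring is \textit{catenary} if
the length of a saturated chain depends only on its two ends.

All primes of $kG$ have finite height \cite[Theorem H1]{R}. The Theorem
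therefore amounts to the assertion that
\begin{equation} \label{E:ht}
\hgt P'=\hgt P+1\quad\text{for all adjacent primes } P\subsetneq P'.
\end{equation}
Conversely, if $kG$ is already known to be catenary, then \eqref{E:ht}
holds. For each prime of $kG$ contains only one minimal prime
\cite[Corollary 22]{R}, and so its height is the length of any
saturated chain joining it to that minimal prime.

\subsection{Heights} \label{heights}
Let $N$ be a normal subgroup of finite index in $G$, and let $P$ be a
prime of $kG$. Then there is a prime $Q$ of $kN$ with
$$
P\cap kN=\bigcap_{g\in G}Q^g\ ,
$$
and every such $Q$ satisfies $\hgt Q=\hgt P$. These are standard facts
about crossed products of finite groups; see \cite[Lemmas 14.1, 14.2
and Corollary 16.8]{P}. We say that $Q$ \textit{lies under} $P$. The
intersection above is finite, because $N$ stabilizes every ideal of
$kN$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

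\section{Induced Ideals} \label{ind}

\textit{In this section, $H$ is a subgroup of $G$. From (\ref{ar}) on,
$H$ contains a normal subgroup $N$ of finite index in $G$, and we write
$A=kN$.}

\subsection{Definition and basic properties} \label{def}
An ideal $I$ of $kH$ \textit{induces} the ideal
$$
I^G=\bigcap_{g\in G}I^gkG\ ,
$$
which is the largest ideal of $kG$ inside $IkG$. The right ideal
$I^gkG=g^{-1}IkG$ depends only on the coset $Hg$. Induction preserves
inclusions, and
\begin{equation} \label{E:prod}
I_1^GI_2^G\subset(I_1I_2)^G\ ,
\end{equation}
since the left side is an ideal contained in
$I_1kG\,I_2^G=I_1I_2^G\subset I_1I_2kG$. Induction is also transitive.
Indeed, if $H\subset H_1\subset G$, then freeness of $kG$ over $kH_1$
gives $I^{H_1}kG=\bigcap_{h\in H_1}I^hkG$, whence $(I^{H_1})^G=I^G$.

\subsection{A generic Artin--Rees lemma} \label{ar}
Fix a prime $I$ of $kH$ and a prime $Q$ of $A$ lying under it. As
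$IkG\cap kH=I$, we have
\begin{equation} \label{E:K}
K:=I^G\cap A=\bigcap_{g\in G}(I\cap A)^g=\bigcap_{g\in G}Q^g\ .
\end{equation}
Call an ideal of $A$ \textit{large} if it is $G$-stable and not
contained in $K$. By \eqref{E:K}, a large ideal is contained in no
conjugate of $I$ or of $Q$. In particular, a product of large ideals is
large.

Consider the $A$-$kG$-bimodule
$$
T=\bigoplus_{Hg}\,kG/I^gkG\ ,
$$
with one summand for each right coset of $H$ in $G$. The diagonal map
$\varphi\colon kG\to T$ is a bimodule homomorphism with kernel $I^G$,
and $KT=0$. Moreover, $T=\sum_iAt_i$ for finitely many elements $t_i$,
each of which is the image of some $x_i\in G$ in one of the summands.
These satisfy
\begin{equation} \label{E:norm}
at_i=t_ia^{x_i}\qquad(a\in A)\ .
\end{equation}
Hence $JT=TJ$ for every $G$-stable ideal $J$ of $A$.

\begin{lem}
Let $J$ be a large ideal of $A$.
\begin{enumerate}
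\item[i.] If $t\in T$ and $Jt=0$, then $t=0$.
\item[ii.] For each $A$-$A$-sub-bimodule $U$ of $T$ there is a large
ideal $E$ with
$$
U\cap ET\subset UJ\ .
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) The summand $kG/I^gkG$ is a free left module over the prime ring
$k[H^g]/I^g$. The image of $k[H^g]J$ in this ring is a nonzero ideal,
so its right annihilator is zero.

(ii) Choose an $A$-$A$-sub-bimodule $W$ of $T$ maximal subject to
$U\cap W=0$. Then $U+W$ has nonzero intersection with every nonzero
$A$-$A$-sub-bimodule. By \eqref{E:norm}, each
$$
D_i=\{a\in A\mid at_i\in U+W\}
$$
is an ideal of $A$, and it contains $K$.

We claim that $D_i/K$ is essential in $A/K$, that is, it meets every
nonzero ideal $X/K$ nontrivially. By \eqref{E:norm} again, $Xt_i$ is a
sub-bimodule. If it is zero, then $X\subset D_i$. Otherwise
$0\neq at_i\in U+W$ for some $a\in X$, and then $a\in D_i\setminus K$.
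This proves the claim.

A finite intersection of essential ideals is essential, so
$D=\bigcap_i\bigcap_{g\in G}D_i^g$ is large. By construction,
$DT\subset U+W$. The large ideal $E=DJ$ therefore satisfies
$$
ET=DTJ\subset UJ+W\ .
$$
Since $UJ\subset U$ and $U\cap W=0$, intersecting with $U$ gives the
result.
\end{proof}

\subsection{Lying over and going down} \label{lo}
The next Proposition contains what we need of \cite[Propositions 2.2
and 2.3]{LL}. Its two parts come from the Lemma by taking $U$ to be the
image of $kG$ and of a suitable ideal of $kG$, respectively.

\begin{prop}
Let $P$ be a prime of $kG$, and let $I$ be an ideal of $kH$ with
$I^G\subset P$.
\begin{enumerate}
\item[i.] If $I$ is maximal with this property, then $I$ is prime and
$\hgt I=\hgt P$.
\item[ii.] If $I$ is prime, then $kG$ has a prime $P_*$ with
$I^G\subset P_*\subset P$ and $\hgt P_*=\hgt I$.
\end{enumerate}
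\end{prop}

\begin{proof}
In (i), the ideal $I$ is proper, and \eqref{E:prod} shows that it
contains no product of two strictly larger ideals. So $I$ is prime in
both parts, and we may use the notation of (\ref{ar}). By \eqref{E:K}
and (\ref{heights}), any prime of $kG$ whose intersection with $A$ is
$K$ has height $\hgt Q=\hgt I$.\smallskip

(i) We show that $J=P\cap A$ equals $K$. If not, then $J$ is large.
Let $E$ be given by Lemma \ref{ar}(ii) for $U=\varphi(kG)$, and put
$I_1=I+EkH$. This is an ideal of $kH$ strictly containing $I$. Since
$I_1^gkG=I^gkG+EkG$ for all $g\in G$, we have
$$
\varphi(I_1^G)\subset U\cap ET\subset UJ\subset\varphi(P)\ .
$$
But $\ker\varphi=I^G\subset P$. Hence $I_1^G\subset P$, contrary to the
maximality of $I$.\smallskip

(ii) As $kG$ is noetherian, there are primes $P_1,\dots,P_m$ containing
$I^G$ with $P_1\cdots P_m\subset I^G$. Take $m$ as small as possible.
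Some $P_j$ is contained in $P$, and it suffices to show that
$J=P_j\cap A$ equals $K$. If not, then $J$ is large. Put
$$
Y=P_1\cdots P_{j-1}\ ,\qquad Z=P_{j+1}\cdots P_m\ ,
$$
an empty product being $kG$, and let $E$ be given by Lemma
\ref{ar}(ii) for $U=\varphi(Y)$. Then $EU\subset U\cap ET\subset UJ$,
and so
$$
EUZ\subset UJZ\subset\varphi(YP_jZ)=0\ .
$$
Lemma \ref{ar}(i) now gives $UZ=0$, that is, $YZ\subset I^G$. This
contradicts the choice of $m$ or, when $m=1$, the fact that
$I^G\neq kG$.
\end{proof}

\subsection{Adjacent primes} \label{adj}
We can now move adjacent primes from $kG$ to $kH$. The deduction
follows the proof of \cite[Lemma 3.2]{LL}.

\begin{cor}
Let $P\subsetneq P'$ be adjacent primes of $kG$, and suppose that
$P=I^G$ for an ideal $I$ of $kH$. Then $kH$ has adjacent primes
$L\subsetneq L'$, both containing $I$, with $\hgt L=\hgt P$ and
$\hgt L'=\hgt P'$.
\end{cor}

\begin{proof}
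Enlarge $I$ to an ideal $L$ maximal subject to $L^G\subset P$, and then
enlarge $L$ to an ideal $L'$ maximal subject to $(L')^G\subset P'$. By
Proposition \ref{lo}(i), these are primes of the stated heights; in
particular, they are distinct. Suppose that a prime $M$ lies strictly
between them. Then $P\subset M^G\subset P'$, and Proposition
\ref{lo}(ii) yields a prime $P_*$ with $P\subset P_*\subset P'$ and
$\hgt P_*=\hgt M$. This height lies strictly between $\hgt P$ and
$\hgt P'$, which is impossible for adjacent $P$ and $P'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The proof}

\textit{In this section, $N$ is the subgroup $\nio(G)$ defined below.}

\subsection{Orbitally sound groups} \label{rose}
A subgroup of $G$ is \textit{orbital} if its normalizer has finite
index. It is \textit{isolated orbital} if, in addition, it has infinite
index in every larger orbital subgroup. The group $\nio(G)$ consists of
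the elements that normalize all isolated orbital subgroups, and $G$ is
\textit{orbitally sound} if $G=\nio(G)$. This property passes to
quotients, since the inverse image of an isolated orbital subgroup
under an epimorphism is again isolated orbital. We use two results of
Roseblade.\smallskip

(i) The subgroup $\nio(G)$ is normal, of finite index, and orbitally
sound. It contains every subgroup of $G$ with these three properties,
as well as every finite-by-nilpotent normal subgroup of $G$
\cite[1.3]{R}.\smallskip

(ii) The group algebra of an orbitally sound group is catenary
(\cite[Corrigenda]{R}; see also \cite{L}). By (\ref{cat}), it satisfies
\eqref{E:ht}.

\subsection{Vertices} \label{vertex}
For an isolated orbital subgroup $V_0$ of $G$, with normalizer
$N_G(V_0)$, define $\nabla=\nabla_G(V_0)$ by letting $\nabla/V_0$ be
the FC-center of $N_G(V_0)/V_0$, that is, the subgroup of elements with
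finitely many conjugates. The existence theorem of Lorenz and Passman
\cite[Theorem II]{LP} reads as follows.

\begin{quote}
\textit{For each prime $P$ of $kG$ there are an isolated orbital
subgroup $V_0$ of $G$ and a prime $I_0$ of $k[\nabla_G(V_0)]$ such that
$P=I_0^G$ and such that $\{g\mid g-1\in I_0\}$ is a subgroup of finite
index in $V_0$.}
\end{quote}

\noindent
The subgroup $V_0$ is called a \textit{vertex} of $P$.

\begin{lem}
For each prime $P$ of $kG$ there are subgroups
$V\subset N\subset H\subset G$ and an ideal $I$ of $kH$ such that $V$
is normal in $H$, the group $H/V$ is orbitally sound, $V-1\subset I$,
and $P=I^G$.
\end{lem}

\begin{proof}
Take $V_0$, $\nabla$ and $I_0$ as above. Since $V_0$ is finitely
generated, it has a characteristic subgroup $V$ of finite index with
$V\subset N$ and $V-1\subset I_0$. Both $V$ and $\nabla$ are normal in
$N_G(V_0)$, which contains $N$. So $H=N\nabla$ is a subgroup in which
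they are normal. The ideal $I=I_0^H$ then contains $V-1$, and $I^G=P$
by transitivity.

The finitely generated FC-group $\nabla/V_0$ has a finite commutator
subgroup, and hence so does $\nabla/V$. Also, $N/V$ is an orbitally
sound normal subgroup of finite index in $H/V$. By (\ref{rose}\,i),
$\nio(H/V)$ contains both $\nabla/V$ and $N/V$, so it is all of $H/V$.
\end{proof}

\subsection{Proof of the Theorem}
We verify \eqref{E:ht}. Given adjacent primes $P\subsetneq P'$ of $kG$,
choose $V$, $H$ and $I$ for $P$ as in Lemma \ref{vertex}. Corollary
\ref{adj} provides adjacent primes $L\subsetneq L'$ of $kH$, containing
$V-1$, with the same heights as $P$ and $P'$. Let $Q$ and $Q'$ be
primes of $kN$ lying under $L$ and $L'$. Then $Q'$ contains the finite
intersection $\bigcap_{h\in H}Q^h$, so we may replace $Q$ by a
conjugate and assume that $Q\subset Q'$.

The four primes $L$, $L'$, $Q$, $Q'$ all contain $V-1$. Use bars for
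their images in $k[H/V]$ and $k[N/V]$. Then $\overline{L}$ and
$\overline{L'}$ are adjacent, and $\overline{Q}$ and $\overline{Q'}$
lie under them. Since $H/V$ is orbitally sound, (\ref{heights}) and
(\ref{rose}\,ii) give
$$
\hgt\overline{Q'}=\hgt\overline{L'}=\hgt\overline{L}+1
=\hgt\overline{Q}+1\ .
$$
Thus $\overline{Q}$ and $\overline{Q'}$ are adjacent, and hence so are
$Q$ and $Q'$. Finally, $N$ is orbitally sound as well, so
$\hgt Q'=\hgt Q+1$. By (\ref{heights}) we have $\hgt Q=\hgt L=\hgt P$
and $\hgt Q'=\hgt L'=\hgt P'$, and \eqref{E:ht} follows. \hfill\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}

The classical Artin--Rees lemma would supply a power of $J$ as the
ideal $E$ in Lemma \ref{ar}(ii). We ask only that $E$ not be contained
in $K$, which is why the proof is so short. The weaker statement is
enough because we work with one prime $I$ at a time: any large $E$
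suffices to enlarge $I$ in Proposition \ref{lo}(i), and any large $E$
can be cancelled in Proposition \ref{lo}(ii).

These arguments use little about group algebras. Let $R*\Gamma$ be a
crossed product of a finite group $\Gamma$ over a noetherian ring $R$,
and let $\Lambda$ be a subgroup of $\Gamma$. Lemma \ref{ar} and
Proposition \ref{lo} hold, with the same proofs, for
$R\subset R*\Lambda\subset R*\Gamma$ in place of
$kN\subset kH\subset kG$; no second layer condition is needed. Letzter
and Lorenz ask in \cite[\S4]{LL} whether \eqref{E:ht} passes from an
affine noetherian algebra $R$ to $R*\Gamma$. We do not settle that
question, since Lemma \ref{vertex} is specific to group algebras.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
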